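\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{A Stable Structural Characterization of Robinsonian Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laurent, Seminaroti and Tanigawa proved that a symmetric matrix is Robinsonian exactly when it has no weighted asteroidal triple. We show that this characterization is stable: if no weighted asteroidal triple has margin larger than $\eps$, then the matrix is entrywise within $30\eps$ of a Robinsonian matrix, whatever its size. A second obstruction, the invertible pair, determines the $\ell_\infty$-distance to the Robinsonian matrices up to a factor $5$. It also determines the least possible violation of the Robinson inequalities up to a factor $3$, which is best possible. This gives a certifying $O(n^3)$ algorithm for $\ell_\infty$-fitting by Robinsonian matrices with approximation ratio $5$, improving the ratio $16$ of Chepoi and Seston. No ratio below $2$ is achievable in polynomial time unless $\mathrm{P}=\mathrm{NP}$.
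\end{abstract}

\section{Introduction}

\subsection{Background}

In the seriation problem one wants to arrange objects on a line so that similar objects are near one another. The ideal case was singled out by Robinson \cite{Rob}. Let $A$ be a real symmetric matrix indexed by a set $V$ of $n\ge 3$ elements; its diagonal plays no role in this paper. A linear order $\pi$ of $V$ is a \emph{Robinson ordering} of $A$ if
\begin{equation}\label{eq:rob}
A_{xy}\le \min\{A_{xz},A_{zy}\}\qquad\text{whenever } x\prec_\pi z\prec_\pi y,
\end{equation}
and $A$ is \emph{Robinsonian} if it has such an ordering. This property can be tested in time $O(n^2)$ \cite{PF,CCNP}.

Measured similarities seldom satisfy (\ref{eq:rob}) exactly, so one is led to the distance
\[
\delta(A)=\min\{\|A-R\|_\infty : R \text{ Robinsonian}\},\qquad \|A-R\|_\infty=\max_{x\ne y}|A_{xy}-R_{xy}|.
\]
Computing $\delta(A)$ is NP-hard, as shown by Chepoi, Fichet and Seston \cite{CFS}. Chepoi and Seston \cite{CS} gave a polynomial algorithm with approximation ratio $16$, and we know of no later improvement. For a \emph{fixed} ordering, Ghandehari and Janssen \cite{GJ} relate the $\ell_1$-distance from a Robinson matrix to the total violation of (\ref{eq:rob}). Here the ordering is unknown, and we ask which substructures of $A$ are responsible for a large value of $\delta(A)$.

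\subsection{Structural characterization of Robinsonian matrices}

For distinct $x,y,z\in V$ define the \emph{margin}
\[
\mu(xy|z)=A_{xy}-\min\{A_{xz},A_{yz}\}.
\]
It is the amount by which (\ref{eq:rob}) fails if $z$ is placed between $x$ and $y$. For $t\ge0$ we say that the edge $xy$ \emph{$t$-avoids} $z$ if $\mu(xy|z)>t$. We write $x\sim^t_z y$ if $x$ and $y$ are joined by a path in $V\setminus\{z\}$ all of whose edges $t$-avoid $z$. Paths without edges are allowed, so $\sim_z^t$ is an equivalence relation on $V\setminus\{z\}$.

\begin{definition}
A \emph{$t$-asteroidal triple} of $A$ consists of distinct elements $x,y,z$ with $x\sim^t_z y$, $y\sim^t_x z$ and $z\sim^t_y x$. Let $\alpha(A)$ be the least $t\ge 0$ for which $A$ has no $t$-asteroidal triple.
\end{definition}

For $t=0$ these are the avoiding paths of Laurent and Seminaroti \cite{LS} and the weighted asteroidal triples of Laurent, Seminaroti and Tanigawa \cite{LST}. The main result of the latter paper reads as follows.

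\begin{theorem}[\cite{LST}]\label{thm:lst}
$\delta(A)=0$ if and only if $\alpha(A)=0$.
\end{theorem}

An arbitrarily small perturbation of a Robinsonian matrix can create weighted asteroidal triples. Theorem~\ref{thm:lst} therefore does not distinguish a slightly noisy Robinsonian matrix from a matrix with no linear structure at all.

\subsection{A stable characterization}

Our main result is that the margin of the triples makes this distinction, up to a factor that depends neither on $n$ nor on the range of the entries.

\begin{theorem}\label{thm:main}
Every symmetric matrix $A$ satisfies
\[
\tfrac12\,\alpha(A)\le \delta(A)\le 30\,\alpha(A).
\]
\end{theorem}

Theorem~\ref{thm:lst} is the case $\alpha(A)=0$. The proof passes through a second obstruction, which gives much better constants.

\begin{definition}
Let $\Gamma_t$ be the graph on the ordered pairs of distinct elements of $V$ that has the edges $(x,z)(y,z)$ and $(z,x)(z,y)$ whenever $xy$ $t$-avoids $z$. A pair $(x,y)$ is \emph{$t$-invertible} if some walk in $\Gamma_t$ joins it to $(y,x)$. Let $\beta(A)$ be the least $t\ge0$ for which no pair is $t$-invertible.
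\end{definition}

The graph $\Gamma_t$ is a thresholded analogue of McConnell's incompatibility graph for the consecutive-ones property \cite{McC}. The term ``invertible pair'' is borrowed from Feder, Hell, Huang and Rafiey \cite{FHHR}.

For an ordering $\pi$, let $\tau(\pi)$ be the largest violation of (\ref{eq:rob}), that is, the maximum of $0$ and of $\mu(xy|z)$ over $x\prec_\pi z\prec_\pi y$. Put $\tau(A)=\min_\pi\tau(\pi)$.

\begin{theorem}\label{thm:beta}
Every symmetric matrix $A$ satisfies
\[
\beta(A)\le 2\delta(A)\le 5\beta(A)\qquad\text{and}\qquad \beta(A)\le\tau(A)\le 3\beta(A).
\]
The constant $3$ is best possible, and the constant $5$ cannot be replaced by any number smaller than $4$.
\end{theorem}

\begin{theorem}\label{thm:alg}
In time $O(n^3)$ one can compute $\beta(A)$, a Robinsonian matrix $R$ with
\[
\|A-R\|_\infty\le\tfrac52\beta(A)\le 5\,\delta(A),
\]
a Robinson ordering $\pi$ of $R$ whose violation for $A$ is $\tau(\pi)\le 3\tau(A)$, and, if $\beta(A)>0$, a walk certifying that $\delta(A)\ge\beta(A)/2$.
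\end{theorem}

We do not determine the optimal approximation ratio for $\delta(A)$. We show that it is at least $2$ unless $\mathrm P=\mathrm{NP}$ (Proposition~\ref{prop:hard}). By Theorem~\ref{thm:beta}, invertible pairs alone cannot certify a ratio below $4$, and the same example rules this out for asteroidal triples. We also do not claim that the constant $30$ is optimal.

\subsection{Organization of the paper}

Section~\ref{sec:prel} collects preliminary results on orderings, tournaments and avoiding paths. Section~\ref{sec:main} proves the inequalities in Theorems~\ref{thm:main} and~\ref{thm:beta}. Section~\ref{sec:app} contains the algorithm, the hardness result, and the examples that bound the constants from below.

\section{Preliminary results}\label{sec:prel}

It is convenient to call $d(x,y)=-A_{xy}$ the \emph{length} of the edge $xy$. Lengths may be negative, and no triangle inequality is assumed. In this notation
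\[
\mu(xy|z)=\max\{d(x,z),d(y,z)\}-d(x,y).
\]

\subsection{Orderings and tournaments}

For an ordering $\pi$ put
\[
\nu(\pi)=\max\{d(u,v)-d(x,y): x\preceq_\pi u\prec_\pi v\preceq_\pi y\}.
\]
Clearly $\tau(\pi)\le\nu(\pi)$. The next lemma is due to Chepoi and Seston \cite{CS}; we include its short proof.

\begin{lemma}\label{lem:fit}
We have $2\delta(A)=\min_\pi\nu(\pi)$. Given $\pi$, one can compute in time $O(n^2)$ a matrix $R$ with Robinson ordering $\pi$ and $\|A-R\|_\infty\le\nu(\pi)/2$.
\end{lemma}

\begin{proof}
If $\pi$ is a Robinson ordering of $R$, then $R_{xy}\le R_{uv}$ for $x\preceq u\prec v\preceq y$. Hence $\nu(\pi)\le2\|A-R\|_\infty$. Conversely, for $x\prec y$ let $M_{xy}=M_{yx}=\min\{A_{uv}:x\preceq u\prec v\preceq y\}$. Then $\pi$ is a Robinson ordering of $M$, and $A_{xy}-\nu(\pi)\le M_{xy}\le A_{xy}$. Take $R_{xy}=M_{xy}+\nu(\pi)/2$. Working outward from the diagonal, each entry of $M$ is the minimum of $A_{xy}$ and at most two entries already computed.
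\end{proof}

A tournament on $V$ is \emph{$t$-compatible} if
\begin{equation}\label{eq:comp}
x\to z\to y\quad\Longrightarrow\quad \max\{d(x,z),d(z,y)\}\le d(x,y)+t .
\end{equation}
In other words, if $xy$ $t$-avoids $z$, then $x\to z$ holds exactly when $y\to z$ does.

\begin{lemma}\label{lem:tour}
A $t$-compatible tournament exists if and only if no pair is $t$-invertible.
\end{lemma}

\begin{proof}
A tournament is $t$-compatible exactly when its set of arcs is a union of components of $\Gamma_t$. Such a set cannot contain both $(x,y)$ and $(y,x)$, but it contains one of them, so no pair is $t$-invertible. Conversely, reversal of pairs is an automorphism of $\Gamma_t$. If no pair is $t$-invertible, reversal fixes no component, so it matches the components in couples. One component from each couple gives the arcs of a $t$-compatible tournament.
\end{proof}

\begin{lemma}\label{lem:easy}
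$\alpha(A)\le\beta(A)\le\tau(A)\le2\delta(A)$.
\end{lemma}

\begin{proof}
A $t$-asteroidal triple $\{x,y,z\}$ gives a walk in $\Gamma_t$ through $(x,z)$, $(y,z)$, $(y,x)$, $(z,x)$. This proves the first inequality. An ordering $\pi$ is a $\tau(\pi)$-compatible tournament, which proves the second. The third follows from Lemma~\ref{lem:fit}.
\end{proof}

\subsection{Two lemmas on avoiding paths}

We use Tucker's characterization of the consecutive-ones property in the following form.

\begin{theorem}[Tucker \cite{Tuc}]\label{thm:tucker}
Let $\mathcal F$ be a family of subsets of a finite set $U$. Suppose that $U$ has no ordering in which every member of $\mathcal F$ is an interval. Then there are three distinct elements of $U$, any two of which are connected in the hypergraph formed by the members of $\mathcal F$ that do not contain the third.
\end{theorem}

It allows us to order a small subset of $V$ while respecting paths that run through all of $V$.

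\begin{lemma}\label{lem:local}
Assume that $A$ has no $\eps$-asteroidal triple, and let $U\subseteq V$ have $k\ge3$ elements. Then $U$ has an ordering in which $z$ is not between $x$ and $y$ whenever $x,y,z\in U$ are distinct and $x\sim_z^{(k-2)\eps}y$.
\end{lemma}

\begin{proof}
Call $F\subseteq U$ \emph{tight} if, for each $w'\in U\setminus F$, the set $F$ lies in one class of $\sim^\eps_{w'}$. For the family of tight sets, three elements as in Theorem~\ref{thm:tucker} would form an $\eps$-asteroidal triple. So $U$ has an ordering in which all tight sets are intervals. It remains to find, for $x,y,z$ as in the statement, a tight set that contains $x$ and $y$ but not $z$.

Let $P$ be a path from $x$ to $y$ whose edges $(k-2)\eps$-avoid $z$. Put $g(w)=0$ for $w$ on $P$, and otherwise
\[
g(w)=\max\Bigl\{0,\ \min_{ab\in E(P)}\mu(ab|w)\Bigr\}.
\]
Then $g(x)=g(y)=0$ and $g(z)>(k-2)\eps$. On $U$ the function $g$ takes at most $k-1$ values. Hence two consecutive values $s<s'$ in $[0,g(z)]$ differ by more than $\eps$. The set $F=\{w\in U:g(w)\le s\}$ contains $x$ and $y$ but not $z$.

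To see that $F$ is tight, let $w'\in U\setminus F$. As $g(w')>s+\eps$, the element $w'$ is not on $P$ and every edge of $P$ $\eps$-avoids it. Let $w\in F$ be an element not on $P$. Some edge $ab$ of $P$ satisfies $d(a,w),d(b,w)\le d(a,b)+s$. Since $\mu(ab|w')>s+\eps$, one end of this edge, say $a$, satisfies
\[
d(a,w')>d(a,b)+s+\eps\ge d(a,w)+\eps .
\]
Thus $aw$ $\eps$-avoids $w'$, and all of $F$ lies in the class of $\sim^\eps_{w'}$ that contains $P$.
\end{proof}

With $U=V$, Lemma~\ref{lem:local} gives $\tau(A)\le(n-2)\alpha(A)$, and in particular a short derivation of Theorem~\ref{thm:lst} from Tucker's theorem. The point of Theorem~\ref{thm:main} is to remove the dependence on $n$. We will apply the lemma only to sets of at most six elements.

The second lemma says that a walk with short edges approaches one end of a long edge before the other, or stays away from both.

\begin{lemma}\label{lem:fork}
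Let $K\ge0$, and let $p\neq q$ satisfy $d(p,q)>s+2K$. Let $W$ be a walk from $w$ to $w'$ whose edges have length at most $s$. Then at least one of the following holds:
\begin{description}
\item[(i)] $w\sim^K_q p$ or $w\sim^K_p q$;
\item[(ii)] $W$ contains neither $p$ nor $q$, and both $w\sim_p^Kw'$ and $w\sim_q^Kw'$.
\end{description}
In particular, {\rm(i)} holds if $W$ ends at $p$ or at $q$.
\end{lemma}

\begin{proof}
Say that $z$ is \emph{near} $p$ if $z=p$ or $d(z,p)\le s+K$, and likewise for $q$. If no vertex of $W$ is near $p$ or $q$, then every edge of $W$ $K$-avoids both, and (ii) holds.

Otherwise let $z$ be the first such vertex, and say that it is near $p$. Then $z\ne q$, because $q$ is not near $p$. Every edge of $W$ before $z$ has an end that is not near $q$, so it $K$-avoids $q$. If $z\ne p$, then $zp$ also $K$-avoids $q$, since $d(z,p)\le s+K<d(p,q)-K$. Hence $w\sim_q^Kp$.
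\end{proof}

\section{Structural characterization}\label{sec:main}

\subsection{Main results}

The proof has two independent parts. The first produces a compatible tournament from the absence of asteroidal triples. The second turns a compatible tournament into a linear order.

\begin{theorem}\label{thm:inv}
If $A$ has no $\eps$-asteroidal triple, then no pair is $12\eps$-invertible.
\end{theorem}

\begin{theorem}\label{thm:round}
From a $t$-compatible tournament one can compute in time $O(n^2)$ an ordering $\pi$ with $\tau(\pi)\le3t$ and $\nu(\pi)\le5t$.
\end{theorem}

Apply Theorem~\ref{thm:round} with $t=\beta(A)$. By Lemmas~\ref{lem:fit} and~\ref{lem:tour} we get $\tau(A)\le3\beta(A)$ and $2\delta(A)\le5\beta(A)$. Theorem~\ref{thm:inv} gives $\beta(A)\le12\alpha(A)$, so $\delta(A)\le30\alpha(A)$. Together with Lemma~\ref{lem:easy}, this proves Theorem~\ref{thm:main} and the inequalities of Theorem~\ref{thm:beta}.

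\subsection{Proof of Theorem \ref{thm:inv}}

Put $K=4\eps$, and write $\sim_z$ for $\sim_z^K$. Call an ordering of $U\subseteq V$ \emph{admissible} if $p$ and $q$ lie on the same side of $z$ whenever $p,q,z\in U$ and $p\sim_zq$. Restrictions of admissible orderings are admissible. By Lemma~\ref{lem:local}, every set of at most six elements has an admissible ordering. Two ordered pairs \emph{agree} in an ordering if both are increasing or both are decreasing.

Suppose for a contradiction that $P_0,P_1,\dots,P_m$ is a walk in $\Gamma_{3K}$ such that $P_m$ is the reverse of $P_0$. Extend it to a walk $(P_i)_{i\in\ZZ}$ by letting $P_{i+m}$ be the reverse of $P_i$.

In step $i$, from $P_{i-1}$ to $P_i$, one coordinate is fixed and the other moves along an edge that $3K$-avoids the fixed one. Let $\theta_i$ be the length of this edge. At least one of the pairs $P_{i-1},P_i$ has length greater than $\theta_i+3K$. Let $Q_i$ be such a pair, chosen so that $Q_{i+m}$ is always the reverse of $Q_i$.

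For $i<j$, call $(i,j)$ a \emph{span} if $\theta_h\le\min\{\theta_i,\theta_j\}$ for all $i<h<j$. The key fact is that the two ends of a span can be compared using only their own elements, however long the span is.

\begin{claim}\label{cl:compare}
Let $(i,j)$ be a span, and let $U$ be the set of elements occurring in $Q_i$ or $Q_j$. Then $Q_i$ and $Q_j$ agree either in all admissible orderings of $U$ or in none.
\end{claim}

\begin{proof}
Reversing the direction of the walk if necessary, we may assume that $\theta_i\ge\theta_j$. Put $\Theta=\theta_i$ and $\theta=\theta_j$. Let $b$ be the element fixed in step $i$. Write the elements of $Q_i$ as $x,b$, those of $P_i$ as $a,b$, and those of $Q_j$ as $u,v$. Then
\[
d(x,b)>\Theta+3K,\qquad d(u,v)>\theta+3K,\qquad a=x\ \text{ or }\ d(x,a)=\Theta .
\]
Following the two coordinates from $P_i$ to $Q_j$, we obtain walks $W_a$ and $W_b$ that start at $a$ and $b$ and have edges of length at most $\theta$. One of them ends at $u$ and the other at $v$. Consequently:
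\begin{equation}\label{eq:back}
\text{from each of $u,v$ there is a walk to $x$ or to $b$ with edges of length at most $\Theta$.}
\end{equation}

Let $\approx$ be the equivalence relation on the two-element subsets of $U=\{x,b,u,v\}$ generated by
\[
\{p,z\}\approx\{q,z\}\qquad\text{whenever } p,q,z\in U \text{ and } p\sim_zq .
\]
In a generating relation, $(p,z)$ and $(q,z)$ agree in every admissible ordering of $U$. So it suffices to prove that $\{x,b\}\approx\{u,v\}$.

Put $f(z)=d(x,z)$ for $z\ne x$, and $f(x)=-\infty$. Note that
\begin{equation}\label{eq:f}
f(p)<f(z)-K\quad\Longrightarrow\quad x\sim_zp .
\end{equation}
Name $u$ and $v$ so that $f(u)\le f(v)$; in particular $v\neq x$.

\medskip\noindent
\textbf{Case 1:} $f(v)<f(b)-K$. By (\ref{eq:f}) we have $\{u,b\}\approx\{x,b\}\approx\{v,b\}$. Lemma~\ref{lem:fork}, applied to $u,v$ and $W_b$ with $s=\theta$, gives $b\sim_uv$ or $b\sim_vu$. So $\{u,v\}$ is equivalent to $\{u,b\}$ or to $\{v,b\}$, and hence to $\{x,b\}$.

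\medskip\noindent
\textbf{Case 2:} $f(v)\ge f(b)-K$. Then $d(x,v)>\Theta+2K$, so Lemma~\ref{lem:fork} applies with $s=\Theta$ to $x,v$ as well as to $x,b$. We prove two statements, which together imply $\{x,b\}\approx\{u,v\}$.

\smallskip
(a) \emph{$\{x,b\}$ is equivalent to $\{x,v\}$ or to $\{u,v\}$.}

Apply Lemma~\ref{lem:fork} to $x,b$ and the walk from $v$ given by (\ref{eq:back}). If $v\sim_xb$, then $\{x,b\}\approx\{x,v\}$. Otherwise $v\sim_bx$, so $\{x,b\}\approx\{v,b\}$. In that case apply the lemma to $x,v$ and $W_b$. There are three possible outcomes.
\begin{itemize}
\item $b\sim_xv$. Then $\{x,b\}\approx\{x,v\}$.
\item $b\sim_vx$. Then $\{x,b\}\approx\{v,b\}\approx\{x,v\}$.
\item Alternative (ii) holds. Then $W_b$ ends at $u$ and $b\sim_vu$, so $\{x,b\}\approx\{v,b\}\approx\{u,v\}$.
\end{itemize}

(b) \emph{$\{u,v\}$ is equivalent to $\{x,v\}$ or to $\{x,b\}$.}

If $f(u)<f(v)-K$, then $\{u,v\}\approx\{x,v\}$ by (\ref{eq:f}). So assume that $f(u)\ge f(v)-K>\Theta+K$. Since $f(a)\le\Theta$, (\ref{eq:f}) gives $x\sim_ua$ and $x\sim_va$. Lemma~\ref{lem:fork}, applied to $u,v$ and $W_a$ with $s=\theta$, gives $a\sim_vu$ or $a\sim_uv$. Therefore $x\sim_vu$ or $x\sim_uv$.

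In the first case $\{u,v\}\approx\{x,v\}$. In the second case $\{u,v\}\approx\{x,u\}$, and we apply the lemma to $x,v$ and the walk from $u$ given by (\ref{eq:back}). Again there are three possible outcomes.
\begin{itemize}
\item $u\sim_vx$. Then $\{u,v\}\approx\{x,v\}$.
\item $u\sim_xv$. Then $\{u,v\}\approx\{x,u\}\approx\{x,v\}$.
\item Alternative (ii) holds. Then the walk ends at $b$ and $u\sim_xb$, so $\{u,v\}\approx\{x,u\}\approx\{x,b\}$.\qedhere
\end{itemize}
\end{proof}

\begin{claim}\label{cl:agree}
If $(i,j)$ is a span, then $Q_i$ and $Q_j$ agree in every admissible ordering of their elements.
\end{claim}

\begin{proof}
By Claim~\ref{cl:compare} it suffices to find one admissible ordering in which they agree. We use induction on $j-i$.

If $j=i+1$, take an admissible ordering of the at most four elements of $P_{i-1},P_i,P_{i+1}$. Consecutive pairs of the walk agree in this ordering. Both $Q_i$ and $Q_j$ are among these three pairs, so they agree.

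If $j>i+1$, choose $h$ with $i<h<j$ and $\theta_h$ maximal. Then $(i,h)$ and $(h,j)$ are spans. Take an admissible ordering of the at most six elements of $Q_i,Q_h,Q_j$. By induction, $Q_h$ agrees with both $Q_i$ and $Q_j$ in this ordering. Hence $Q_i$ and $Q_j$ agree.
\end{proof}

The sequence $(\theta_i)$ has period $m$. Choose $i$ with $\theta_i$ maximal. Then $(i,i+m)$ is a span, so $Q_i$ and $Q_{i+m}$ agree by Claim~\ref{cl:agree}. This is impossible, because $Q_{i+m}$ is the reverse of $Q_i$. Theorem~\ref{thm:inv} follows. \qed

\subsection{Proof of Theorem \ref{thm:round}}

We run quicksort on the tournament, a procedure used for ranking problems by Ailon, Charikar and Newman \cite{ACN}. Here the pivots may be chosen arbitrarily. To order a nonempty set $S$, pick a pivot $p\in S$. List first $\{z\in S:z\to p\}$, then $p$, then $\{z\in S:p\to z\}$, ordering the two sets recursively. Starting from $S=V$, this produces an ordering $\pi$ in time $O(n^2)$. The sets that occur in the recursion are called \emph{cells}; they are intervals of $\pi$.

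For $F\subseteq V$ with $|F|\ge2$ and for $w\in V$, put
\[
F^+=F\cup\{z: a\to z\to b\text{ for some }a,b\in F\},\qquad e_w(F)=\max_{z\in F\setminus\{w\}}d(w,z).
\]
Let $\diam F$ be the largest length of an edge within $F$.

\begin{claim}\label{cl:plus}
$e_w(F^+)\le e_w(F)+t$ for all $w\in V$, and $\diam F^+\le\diam F+2t$.
\end{claim}

\begin{proof}
Let $a\to z\to b$ with $a,b\in F$ and $z\ne w$. If $w\to z$, then $w\ne b$, and (\ref{eq:comp}) applied to $w\to z\to b$ gives $d(w,z)\le d(w,b)+t$. If $z\to w$, then similarly $w\ne a$ and $d(w,z)\le d(w,a)+t$. This proves the first inequality.

Now let $w,z\in F^+$ be distinct. By the first inequality there is $a\in F\setminus\{w\}$ with $d(w,z)\le d(w,a)+t$. Applying it again, we get $d(a,w)\le e_a(F^+)\le e_a(F)+t\le\diam F+t$.
\end{proof}

Fix $x\prec y$. Let $p$ be the pivot of the smallest cell containing both, and put $F=\{x,p,y\}$. Either $p\in\{x,y\}$ or $x\to p\to y$. In both cases
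\begin{equation}\label{eq:F}
\diam F\le d(x,y)+t .
\end{equation}

\begin{claim}\label{cl:hull}
Every $z$ with $x\preceq z\preceq y$ belongs to $(F^+)^+$.
\end{claim}

\begin{proof}
By symmetry we may assume that $x\prec z\prec p$. Then $x$ and $z$ lie in the cell formed to the left of $p$. Let $q$ be the pivot of the smallest cell containing $x$ and $z$. It lies in that left cell too, so $x$, $z$ and $q$ all have arcs to $p$. If $q\in\{x,z\}$, then $x\to z\to p$, and $z\in F^+$. Otherwise $x\to q\to p$ shows that $q\in F^+$, and $q\to z\to p$ shows that $z\in(F^+)^+$.
\end{proof}

Combining Claims~\ref{cl:plus} and~\ref{cl:hull} with (\ref{eq:F}), we obtain
\[
d(u,v)\le\diam F+4t\le d(x,y)+5t\qquad\text{for }x\preceq u\prec v\preceq y .
\]
For $x\prec z\prec y$ we obtain $d(x,z)\le e_x(F)+2t\le d(x,y)+3t$, and the same bound for $d(y,z)$. Thus $\nu(\pi)\le5t$ and $\tau(\pi)\le3t$. \qed

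\section{Applications}\label{sec:app}

We first derive the approximation algorithm. We then show how far its ratio could at best be improved, both by any efficient algorithm and by the present certificates.

\subsection{A certifying approximation algorithm}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
The algorithm has three steps.
\begin{enumerate}
\item For each $z\in V$, compute a maximum-weight spanning tree $T_z$ of the complete graph on $V\setminus\{z\}$ with edge weights $\mu(xy|z)$. Prim's algorithm does this in total time $O(n^3)$.

For every $t\geq 0$, the edges of $T_z$ of weight greater than $t$ have the classes of $\sim_z^t$ as their components. So the components of $\Gamma_t$ are unchanged if we keep only the $O(n^2)$ edges that come from these trees.

\item The number $\beta=\beta(A)$ is either $0$ or the weight of a tree edge. Find it by binary search, using one computation of components for each test. This takes time $O(n^2\log n)$.

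If $\beta>0$, the edges of margin at least $\beta$ contain a walk from some pair to its reverse. Output this walk.

\item Construct a $\beta$-compatible tournament as in Lemma~\ref{lem:tour}, an ordering $\pi$ by Theorem~\ref{thm:round}, and a matrix $R$ by Lemma~\ref{lem:fit}. This takes time $O(n^2)$.
\end{enumerate}
By Lemma~\ref{lem:easy}, we have $\|A-R\|_\infty\le5\beta/2\le5\delta(A)$ and $\tau(\pi)\le3\beta\le3\tau(A)$.

In any ordering, some step of the output walk changes an increasing pair into a decreasing one or conversely. At that step (\ref{eq:rob}) is violated by at least $\beta$. So the walk certifies that $2\delta(A)\ge\tau(A)\ge\beta$.
\end{proof}

The problem in \cite{CS} is stated for nonnegative dissimilarities. Our guarantee carries over to that setting: change signs, and replace negative entries of the fitted dissimilarity by $0$. This preserves the Robinson property and does not increase the error.

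\subsection{Hardness of approximation}

The \emph{unit interval sandwich problem} asks, for edge sets $E_1\subseteq E_2$ on $V$, whether some unit interval graph $(V,E)$ satisfies $E_1\subseteq E\subseteq E_2$. Golumbic, Kaplan and Shamir \cite{GKS} proved that it is NP-complete. By a theorem of Roberts \cite{Rts}, the unit interval graphs are the graphs with Robinsonian adjacency matrix. The following is a direct translation of these two results.

\begin{proposition}\label{prop:hard}
For matrices with entries in $\{0,1,2\}$, it is NP-hard to distinguish $\delta(A)\le\frac12$ from $\delta(A)=1$. Hence no polynomial algorithm has ratio smaller than $2$ unless $\mathrm P=\mathrm{NP}$.
\end{proposition}

\begin{proof}
Let $A$ be $2$ on $E_1$, $1$ on $E_2\setminus E_1$, and $0$ elsewhere. Then $\nu(\pi)\in\{0,1,2\}$ for every $\pi$. Let $E_\pi$ consist of the edges $uv$ such that $x\preceq u\prec v\preceq y$ for some $xy\in E_1$. Then $\nu(\pi)\le1$ if and only if $E_\pi\subseteq E_2$.

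Now $(V,E_\pi)$ is the smallest graph that contains $E_1$ and has $\pi$ as a Robinson ordering of its adjacency matrix. So the sandwich problem has a solution exactly when $\min_\pi\nu(\pi)\le1$. Apply Lemma~\ref{lem:fit}.
\end{proof}

\subsection{Limits of the certificates}

The next two examples complete the proof of Theorem~\ref{thm:beta}. In each we specify the lengths $d=-A$ together with a $1$-compatible tournament, so that $\beta(A)\le1$ by Lemma~\ref{lem:tour}. For sets $X,Y$, the notation $X\to Y$ means that all arcs between them go from $X$ to $Y$.

\begin{proposition}\label{prop:three}
There is a matrix of size $21$ with $\beta(A)=1$ and $\tau(A)=3$.
\end{proposition}

\begin{proof}
The \emph{core} consists of $18$ elements $l_{ij},r_{ij}$ with $i,j\in\ZZ_3$. Put $B_{ij}=\{l_{ij},r_{ij}\}$, $L_i=\{l_{ij}:j\in\ZZ_3\}$ and $R_i=\{r_{ij}:j\in\ZZ_3\}$. The arcs in the core are
\[
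l_{ij}\to r_{ij},\quad B_{ij}\to B_{i,j+1},\quad L_i\to L_{i+1},\quad R_i\to R_{i+1},\quad L_k\to R_i\ \ (k\ne i).
\]
Set $d(l_{ij},r_{ij})=0$ and $d(l_{ij},r_{i,j+1})=3$. All other edges within $L_i\cup R_i$, and all edges between $L_{i-1}$ and $R_i$, have length $2$. The remaining edges of the core have length $1$.

Add three elements $w_0,w_1,w_2$, joined to each other by edges of length $0$. Let $w_i\to w_k$ for $i>k$, and let each $w_i$ have arcs to the whole core. For $z$ in the core set $d(w_i,z)=6+3i+f_i(z)$, where
\[
f_i=0\text{ on }L_{i-1},\quad f_i=1\text{ on }R_{i-1}\cup L_{i+1},\quad f_i=2\text{ on }L_i\cup R_{i+1},\quad f_i=3\text{ on }R_i .
\]

We check (\ref{eq:comp}) with $t=1$. Inside the core it can fail only if $d(x,y)=0$, or if one of the two arcs has length $3$.
\begin{itemize}
\item The elements that have an arc from one member of $B_{ij}$ and an arc to the other are those of $L_{i+1}\cup R_{i-1}$. They are joined to both members by edges of length $1$.
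\item Consider an arc $l_{ij}\to r_{i,j+1}$ of length $3$. The out-neighbours of $r_{i,j+1}$ form the set $B_{i,j+2}\cup R_{i+1}$, and their edges to $l_{ij}$ have length $2$. The in-neighbours of $l_{ij}$ in the core form the set $B_{i,j-1}\cup L_{i-1}$, and their edges to $r_{i,j+1}$ have length $2$.
\end{itemize}
For $w_i\to z\to y$ with $z,y$ in the core, we need $f_i(y)\ge f_i(z)-1$. This holds because core arcs entering $L_{i-1}$ come from $R_{i-1}\cup L_{i+1}$, and arcs leaving $R_i$ go to $L_i\cup R_{i+1}$. For $w_i\to w_k\to y$ we have $d(w_k,y)\le d(w_i,y)$. Hence $\beta(A)\le1$.

Suppose that $\tau(\pi)<3$. Then no core element lies between two of the $w_i$, and no $w_i$ lies between two core elements. So we may assume that the $w_i$ come first. Since $f_i$ is $0$ on $L_{i-1}$ and $3$ on $R_i$, all of $L_{i-1}$ precedes all of $R_i$, for every $i$.

Choose $i$ so that the last element of $L_0\cup L_1\cup L_2$ lies in $L_{i-1}$. Then all of $L_i$ precedes all of $R_i$. As $\mu(l_{ij}r_{ij}|r_{i,j+1})=3$, it follows that $r_{ij}\prec r_{i,j+1}$ for every $j\in\ZZ_3$, which is impossible. Thus $\tau(A)\ge3$, and $\tau(A)\le3\beta(A)$ gives both equalities.
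\end{proof}

\begin{proposition}\label{prop:four}
There is a matrix of size $90$ with $\beta(A)\le1$ and $\delta(A)\ge2$.
\end{proposition}

\begin{proof}
Take elements $a_{i,h}$ and $b_{s,g}$, where $i\in\{1,2,3\}$, $s\in\ZZ_3^3$ and $h,g\in\ZZ_3$. Number the vectors $s$ by $N(s)\in\{1,\dots,27\}$. Write $[h]\in\{0,1,2\}$ for the representative of $h$ modulo $3$. Edges among the $a$'s and edges among the $b$'s have length $0$, and
\[
d(a_{i,h},b_{s,g})=4\bigl(i+N(s)\bigr)+[h-s_i]+[g-i].
\]
Direct all arcs from the $a$'s to the $b$'s. Let $a_{i,h}\to a_{i,h+1}$ and $b_{s,g+1}\to b_{s,g}$. Let $a_{i,h}\to a_{i',h'}$ if $i>i'$, and $b_{s,g}\to b_{s',g'}$ if $N(s)<N(s')$. This tournament is $1$-compatible, because $[h+1]\le[h]+1$ and the two brackets together contribute between $0$ and $4$.

Suppose that $\nu(\pi)<4$. All edges between $a$'s and $b$'s have length at least $8$, so we may assume that the $a$'s precede the $b$'s. For each $i$ there is $s_i\in\ZZ_3$ with $a_{i,s_i}\prec a_{i,s_i-1}$. For the resulting vector $s$ there is $i\in\{1,2,3\}$ with $b_{s,i-1}\prec b_{s,i}$. Then
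\[
a_{i,s_i}\prec a_{i,s_i-1}\prec b_{s,i-1}\prec b_{s,i},
\]
and the inner edge is longer than the outer edge by $4$. This is a contradiction, so $\delta(A)\ge2$ by Lemma~\ref{lem:fit}.
\end{proof}

The lower bounds in Theorems~\ref{thm:main} and~\ref{thm:beta} are attained by the adjacency matrix of the claw $K_{1,3}$, for which $\alpha=\beta=\tau=2\delta=1$. So the comparison between $\beta$ and $\tau$ is sharp on both sides.

Three constants remain undetermined. The best upper constant in Theorem~\ref{thm:main} lies between $2$ and $30$, and the supremum of $2\delta/\beta$ lies between $4$ and $5$. Assuming $\mathrm P\ne\mathrm{NP}$, the best ratio achievable in polynomial time for $\ell_\infty$-fitting lies between $2$ and $5$. By Proposition~\ref{prop:four}, an algorithm with ratio below $4$ would have to be analysed against a stronger lower bound than $\alpha/2$ or $\beta/2$.

\end{document}
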